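\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\def\bbC{\mathbb C}
\def\bbQ{\mathbb Q}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\bh{\mathbf h}
\def\bg{\mathbf g}
\def\eps{\varepsilon}

\begin{document}

\title{Spectral Rigidity of Two-Local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extent to which a traceless two-local Hamiltonian on $n$ qubits is determined by its eigenvalues, when $n$ is large. Our first result is that a two-local Hamiltonian which shares $27\binom n2$ eigenvalues with a generic one must share all $2^n$ of them. Our second result is that the spectrum determines a generic two-local Hamiltonian up to one-qubit unitaries, permutations of the qubits, and transposition. This settles, for two-body interactions of qubits, the problem of ``locality from the spectrum'' posed by Cotler, Penington, and Ranard. It shows, moreover, that the lowest $O(n^2)$ energy levels suffice, and this order is optimal.
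\end{abstract}

\maketitle

\section{Introduction}

The traceless two-local Hamiltonians on $n$ qubits form a real subspace $V$ of the space of Hermitian $2^n\times2^n$ matrices. They are the matrices
\begin{equation}\label{eq:H}
H=\sum_i\bh_i\cdot\sigma_i+\sum_{i<j}\sigma_i^TK_{ij}\sigma_j,
\qquad \bh_i\in\bbR^3,\quad K_{ij}\in M_3(\bbR),
\end{equation}
where $\sigma_i=(\sigma_i^x,\sigma_i^y,\sigma_i^z)$ lists the Pauli matrices of the $i$th factor of $(\bbC^2)^{\otimes n}$. Conjugations by one-qubit unitaries, permutations of the qubits, and the transpose map generate a compact group $G$, with identity component $SO(3)^n$, which acts on $V$ and preserves spectra. We call two elements of $V$ \emph{equivalent} if they lie in one $G$-orbit. We call $H$ \emph{spectrally determined} if every element of $V$ isospectral with $H$ is equivalent to $H$. The question considered in this paper is whether almost every $H$ is spectrally determined.

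This question was raised, for local Hamiltonians in general, by Cotler, Penington, and Ranard~\cite{CPR}. Dualities such as the Jordan--Wigner transformation show that one spectrum can belong to different local systems. They argued that this is exceptional, so that the energy levels alone should encode the decomposition of a quantum system into subsystems. Their theorems to this effect are conditional. In a given class of local Hamiltonians, generic finiteness or uniqueness of the local description follows once a suitable example is known, and for uniqueness the example must be rigid among complex matrices as well. They supported the existence of such examples by numerical computations on short spin chains. To our knowledge, generic uniqueness in $V$ has not been proved for any large $n$.

The idea of our first result comes from the theory of linear preservers. Farenick, Mastnak, and Popov~\cite[Theorem 3.1]{FMP}, following Morita~\cite{Mor}, show that a linear isometry of the Toeplitz matrix algebra preserves all singular values. In their proof, the coincidence of one real root forces two complex polynomials to have a common factor, and the possible factors are controlled by lowest-order terms at very degenerate matrices. We adapt this idea in Section~\ref{sec:galois}, where a strong form of irreducibility turns a few common eigenvalues into a common spectrum, although no linear map is now given. In Section~\ref{sec:critical}, a wall across which isospectral partners could appear would give a common factor of the Jacobian minors of the spectral map, and we exclude such a factor by means of its lowest-order term. It then suffices to find one open set of Hamiltonians that are rigid among \emph{Hermitian} matrices, which is done in Section~\ref{sec:ising}.

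The main results are Theorem~\ref{preservation} and Theorem~\ref{structure}. The first says that, for almost every $H$, an element of $V$ having $27\binom n2$ eigenvalues in common with $H$ is isospectral with $H$. The second says that a generic $H$ is spectrally determined. We assume throughout that $n\ge10^4$, a bound that we have not tried to optimise. Interactions of three or more bodies, larger local dimension, and prescribed interaction graphs, which are also discussed in~\cite{CPR}, are not covered.

We fix the notation
\[
N=2^n,\qquad d=9\binom n2=\dim V-3n .
\]
\emph{Generic} means outside a proper algebraic subset, and a subscript $\bbC$ denotes complexification; the dot product is always bilinear. Let $F(H)$ be the list of coefficients of $\det(\lambda I-H)$. The map $F$ is polynomial with rational coefficients. It is proper on $V$, because it determines $\tr H^2$.

Every element of $V$ is equivalent to one in the subspace $\cS$ on which $\bh_i=(0,0,h_i)$ for all $i$. We put $K_{ji}=K_{ij}^T$ and write
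\[
K_{ij}=\begin{bmatrix}C_{ij}&b_{ij}\\ b_{ji}^T&J_{ij}\end{bmatrix},
\qquad C_{ij}\in M_2(\bbR),\quad b_{ij}\in\bbR^2,\quad J_{ij}\in\bbR .
\]
An element of $\cS$ is the sum of a diagonal matrix $X=(h,J)$ and a matrix $Y=(b,C)$ with zero diagonal. The matrices $X$ form the space $W$ of \emph{Ising Hamiltonians}. Rotations of the qubits about their $z$-axes, called \emph{$z$-rotations}, and the transpose generate a group $G_z$ that preserves $\cS$ and fixes $W$ pointwise. If all $h_i$ and $b_{ij}$ are non-zero, the stabiliser of $H$ in $SO(3)^n$ is trivial. Thus generic orbits have dimension $3n$, and $\rk F'\le d$ everywhere.

The standard basis is indexed by the cube $\{\pm1\}^n$, and we regard diagonal matrices as functions on the cube. Changing the signs of $s$ on a set $T$ gives the point $s^T$. Each function has an expansion $f=\sum_S\hat f(S)s_S$, where $s_S=\prod_{i\in S}s_i$, and its \emph{degree} is the largest $|S|$ with $\hat f(S)\ne0$. Terms of top degree multiply as in the algebra
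\[
\cZ=\bbC[s_1,\dots,s_n]/(s_1^2,\dots,s_n^2).
\]
The inclusion matrices of subsets of a finite set have full rank~\cite{Got}. This gives the following fact.
\begin{enumerate}
\item[(L)] \emph{Multiplication by a linear form with at least $2k+1$ non-zero coefficients is injective on the homogeneous elements of $\cZ$ of degree~$k$.}
\end{enumerate}
We use analytic perturbation theory~\cite{Kato} and the dimension theory of semialgebraic sets~\cite{BCR} freely.

\section{Spectrum Preservation}\label{sec:galois}

In this section we show that a small part of a generic spectrum determines the rest. We begin with the irreducibility statement.

\begin{lemma}\label{galois}
The Galois group of $\det(\lambda I-H)$ over the field of rational functions of the coefficients in~\eqref{eq:H} is the full symmetric group $S_N$.
\end{lemma}

\begin{proof}
It suffices to compute the monodromy group of the eigenvalues over $V_\bbC$. On $W_\bbC$ the eigenvalues are the distinct linear forms
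\[
X(s)=\sum_ih_is_i+\sum_{i<j}J_{ij}s_is_j,
\]
and we use these as labels. Fix $s$ and $i$. Comparing first the coefficients of $h$ and then those of $J$, we see that no other pair of labels has a difference proportional to $X(s)-X(s^i)$. Hence there is an $X$ at which these two eigenvalues, and no others, coincide. The corresponding eigenvalues of $X+\alpha\sigma_i^z+\beta\sigma_i^x$ are $X(s)\pm\sqrt{\alpha^2+\beta^2}$. A small loop therefore induces the transposition of $s$ and $s^i$. The cube is a connected graph, so these transpositions generate $S_N$.
\end{proof}

\begin{theorem}\label{preservation}
Suppose that the coefficients of $H\in V$ are algebraically independent over $\bbQ$. If $H'\in V$ has at least $3d$ eigenvalues in common with $H$, then $H$ and $H'$ are isospectral.
\end{theorem}

\begin{proof}
Let $r\le d$ be the dimension of the irreducible variety $\overline{F(V_\bbC)}$. Call a subset of $\bbC$ a \emph{block} if it is the image of the spectrum of $H$ under a field automorphism of $\bbC$. A block has $N$ elements, and their sum is zero. By Lemma~\ref{galois}, every bijection between two blocks is induced by an automorphism. A block generates a field of transcendence degree $r$, so any $r$ of its elements are algebraically independent.

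It follows that $F(H')$ has transcendence degree $r$. Thus $F(H)$ and $F(H')$ satisfy the same polynomial equations over $\bbQ$, namely those of $\overline{F(V_\bbC)}$, and so the spectrum of $H'$ is a block. We must show that distinct blocks have fewer than $3r$ common elements. For $j\ge r$, let $m_j$ be the number of blocks containing a given $j$-element subset of a block. This number does not depend on the subset.

\emph{Claim 1}. $m_r\le N^r$.

Let $\lambda_1,\dots,\lambda_r$ be distinct elements of a block. The equations $\det(\lambda_kI-A)=0$, $1\le k\le r$, define a subvariety $Z$ of $V_\bbC$. By B\'ezout's theorem it has at most $N^r$ irreducible components. Each block containing the $\lambda_k$ is the spectrum of some $A\in Z$ with algebraically independent coefficients. Near $A$ the map $F$ has constant rank $r$, and the $r$ eigenvalues in question have independent differentials. Hence $F$ is constant on $Z$ near $A$, and therefore on the component through $A$. The Claim follows.

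\emph{Claim 2}. $m_j=1$ for some $j\le(n+1)r$.

Since $m_r\le2^{nr}$, there is a $j$ with $r\le j\le(n+1)r$ and $m_{j+1}>m_j/2$. Fix a $j$-element subset $S$ of a block, remove $S$ from each block that contains it, and let $\Omega$ be the union of the resulting sets. Counting incidences gives $m_j(N-j)=m_{j+1}|\Omega|$. So each of these sets $B$ contains more than half of $\Omega$.

Consider the permutations of $\Omega$ induced by automorphisms that fix $S$ pointwise and preserve $B$. They induce every permutation of $B$, and $|B|!>|\Omega\setminus B|!$. Those that fix $\Omega\setminus B$ pointwise thus form a non-trivial normal subgroup of the symmetric group of $B$, and so include all $3$-cycles. Suppose that $B'\ne B$ is another of our sets. Then $B\cap B'$ and $B\setminus B'$ are non-empty. A $3$-cycle in $B$ that meets both of them changes exactly one element of $B'$. We obtain two blocks with different sums, which is impossible. This proves Claim~2.

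Now suppose that two distinct blocks have exactly $k\ge3r$ common elements. By Claim~2, $k<(n+1)r$. Fix $r$ of the common elements and permute the remaining elements of the first block by automorphisms. The images of the second block meet the first in $\binom{N-r}{k-r}$ different sets. Hence
\[
m_r\ge\binom{N-r}{k-r}\ge\binom{N-r}{2r}\ge\Bigl(\frac{N-r}{2r}\Bigr)^{2r}>N^r,
\]
contrary to Claim~1.
\end{proof}

\section{Critical Points of the Spectral Map}\label{sec:critical}

The goal of this section is to show that $F$ has rank $d$ outside a set of codimension two. We work over $\bbC$ and expand in the couplings $K=(K_{ij})$.

Call $h\in\bbC^n$ \emph{non-resonant} if the $N$ numbers $\sum h_is_i$ are distinct. Near the corresponding point $(\bh,0)$ of $\cS_\bbC$, the eigenvalues $E(s)$ are holomorphic functions on $V_\bbC$. They equal $\sum s_i|\bh_i|$ when $K=0$, where $|\bh_i|$ is the branch of $\sqrt{\bh_i\cdot\bh_i}$ near $h_i$. Let $\nabla_i$ denote the gradient in $\bh_i$. The next lemma is a form of the linked cluster expansion.

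\begin{lemma}\label{trees}
For $S\ne\emptyset$, the function $\hat E(S)$ vanishes to order at least $|S|-1$ in $K$. Its part of degree $|S|-1$ is
\begin{equation}\label{eq:trees}
e_S=\sum_{\tau}\ \prod_{\{i,j\}\in\tau}(\nabla_i^TK_{ij}\nabla_j)\ \prod_{i\in S}|\bh_i|,
\end{equation}
where $\tau$ runs over the trees with vertex set $S$.
\end{lemma}

\begin{proof}
A monomial in $K$ defines a multigraph, and its coefficient in $E(s)$ may be computed with all other couplings equal to zero. The eigenvalues of non-interacting systems add. Hence the coefficient vanishes unless the multigraph is connected, and it depends only on those $s_i$ for which $i$ is a vertex. The monomial therefore contributes to $\hat E(S)$ only if its degree is at least $|S|-1$, with equality only for a tree on $S$.

Let $l$ be a leaf of such a tree, attached to $j$. When $K_{lj}=0$ the qubit $l$ is decoupled. By first-order perturbation theory, the part of $E(s)$ linear in $K_{lj}$ is $(s_l\nabla_l|\bh_l|)^TK_{lj}\nabla_jE(s)$. Induction on $|S|$ gives~\eqref{eq:trees}.
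\end{proof}

Notice that $e_S$ remains holomorphic at resonant points, as long as all $h_i\ne0$. On $\cS_\bbC$ we have $e_i=h_i$, $e_{ij}=J_{ij}$, and
\begin{align}
e_{ijk}&=\frac{b_{ij}\cdot b_{ik}}{h_i}+\frac{b_{ji}\cdot b_{jk}}{h_j}+\frac{b_{ki}\cdot b_{kj}}{h_k},\label{eq:e3}\\
e_{S}&=\sum\frac{b_{ik}^TC_{ij}b_{jl}}{h_ih_j}+(\text{terms free of }C)\qquad(|S|=4).\label{eq:e4}
\end{align}
The last sum is over the twelve paths $k,i,j,l$ with vertex set $S$.

We shall test linear independence on a sparse graph. The numbers
\[
a_t=338+26t+(t^2\bmod13),\qquad0\le t\le12,
\]
lie in $[338,662]$, and the sums $a_t+a_{t'}$ with $t\le t'$ are distinct~\cite{ET}. Given $m\ge3000$ qubits, label them by $\bbZ/m\bbZ$ and join $i$ to each $i\pm a_t$. This graph has no triangles, and two vertices have at most two common neighbours. Let $B_i$ consist of $i$ and its $26$ neighbours. Then
\begin{equation}\label{eq:sparse}
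\text{for $j\ne i$, at most two neighbours of $i$ lie in $B_j$.}
\end{equation}
Define the disjoint sets
\[
O_i^x=\{i+a_t:t\le2\},\quad O_i^y=\{i+a_t:3\le t\le5\},\quad A_i=\{i\pm a_t:t\ge6\}.
\]
Let $b^*_{ij}$ be $(1,0)$ for $j\in O_i^x$, $(0,1)$ for $j\in O_i^y$, and zero otherwise.

Dots will denote the components of a tangent vector. We need one more elementary fact.
\begin{enumerate}
\item[(R)] \emph{Suppose that each standard basis vector of $\bbC^p$ occurs at least three times among the vectors $v_j$. Suppose that $\dot v_j\cdot v_k+v_j\cdot\dot v_k=0$ whenever $v_j$ is a standard basis vector and $k\ne j$. Then $\dot v_k=Av_k$ for all $k$, with $A$ skew-symmetric.}
\end{enumerate}
Indeed, the equations for three equal basis vectors give the equation with $k=j$. Choose one index $j$ for each basis vector and define $Av_j=\dot v_j$. The equations then say that $A$ is skew-symmetric and that $\dot v_k=Av_k$.

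Fix $h$ with non-zero entries. We say that a family of sets \emph{suffices at $b$} if, for all $J$ and $C$, every tangent vector to $\cS_\bbC$ at $(h,J,b,C)$ with $\dot e_S=0$ for all $S$ in the family is an infinitesimal $z$-rotation. Since $\dim\cS=d+n$, these functions $e_S$ then have rank at least $d$.

\begin{lemma}\label{suffice}
Consider only sets $S$ with $1\le|S|\le4$.
\begin{enumerate}
\item For any number $m\ge3000$ of qubits, these sets suffice at $b^*$.
\item Let $R$ be a set of $3000$ of the $n$ qubits. There is a non-zero polynomial $P_R$, involving only those $b_{ij}$ for which $\{i,j\}$ meets $R$, such that the sets with $|S\setminus R|\le2$ suffice wherever $P_R\ne0$.
\item The family of all these sets suffices outside a subset of codimension at least two in the variables $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Singletons and pairs give $\dot h=0$ and $\dot J=0$. We must show that~\eqref{eq:e3} forces $\dot b$ to come from a $z$-rotation and that, once this rotation is subtracted, \eqref{eq:e4} forces $\dot C=0$.

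(1) If $k\notin B_i$, use~\eqref{eq:sparse} to choose $j\in O_i^x\setminus B_k$. Then $\dot e_{ijk}=0$ reads $b^*_{ij}\cdot\dot b_{ik}=0$. The same holds with $O_i^y$, so $\dot b_{ik}=0$. Next let $k$ be a neighbour of $i$, and let $j\in O_i^x\cup O_i^y$ with $j\ne k$. Then $j$ and $k$ are not adjacent, so the equation reads $\dot b_{ij}\cdot b^*_{ik}+b^*_{ij}\cdot\dot b_{ik}=0$. By (R), we may subtract a $z$-rotation and assume that $\dot b=0$.

Given $i\ne j$ and $\alpha,\beta\in\{x,y\}$, choose $l\in O_j^\beta\setminus B_i$ and $k\in O_i^\alpha\setminus B_j$. If $i$ and $j$ are adjacent, there are at least two choices for $k$, and at most one of them is adjacent to $l$; take one that is not. Then $\{i,k\},\{j,l\}$ is the only perfect matching of $S=\{i,j,k,l\}$ in the graph. So $\dot e_S=0$ says that the $(\alpha,\beta)$-entry of $\dot C_{ij}$ vanishes.

(2) By (1) and semicontinuity of rank, for generic $b$ the subsets of $R\cup\{i\}$ suffice for the system on $R\cup\{i\}$, for each $i\notin R$. The resulting rotations agree on $R$. After subtracting them, $\dot b_{ij}$ and $\dot C_{ij}$ vanish whenever $\{i,j\}$ meets $R$. For $i,j\notin R$ and $k\in R$ we now have
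\[
\dot b_{ij}\cdot b_{ik}/h_i+\dot b_{ji}\cdot b_{jk}/h_j=0,
\]
which generically gives $\dot b=0$. For distinct $k,l\in R$ we then have $b_{ik}^T\dot C_{ij}b_{jl}+b_{il}^T\dot C_{ij}b_{jk}=0$, which generically gives $\dot C=0$. All the genericity conditions involve only the stated variables.

(3) Take three disjoint sets $R$. No variable occurs in all three polynomials $P_R$, so they have no common factor.
\end{proof}

\begin{theorem}\label{critical}
The set $\Sigma=\{H\in V:\rk F'(H)<d\}$ has codimension at least two in $V$.
\end{theorem}

\begin{proof}
Suppose not. Then the $d\times d$ minors of $F'$ have a non-constant common factor $D$. Their common zero set is invariant under the connected group $\bbC^*\times SO(3,\bbC)^n$, so we may take $D$ homogeneous and invariant under $SO(3,\bbC)^n$. (If all the minors vanish identically, take $D=\tr H^2$.) Let $D_0$ be the part of $D$ of lowest degree in $K$. It too is invariant, and homogeneous of positive total degree. Since $\cS_\bbC$ meets a dense set of orbits, $D_0$ is non-zero on $\cS_\bbC$, and so it vanishes on an irreducible hypersurface $\Delta\subset\cS_\bbC$.

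Call a point $(\bh,K)$ \emph{good} if there are holomorphic functions of $F$, defined near $(\bh,0)$, whose lowest-order parts in the couplings have rank at least $d$ at $(\bh,K)$. In that case $F$ has rank $d$ at $(\bh',\eps K')$ for all small $\eps\ne0$ and all $(\bh',K')$ in a fixed neighbourhood of $(\bh,K)$. Hence $D(\bh',\eps K')$ has no zeros in this neighbourhood, and Hurwitz's theorem gives $D_0(\bh,K)\ne0$. We shall reach a contradiction by finding a good point in $\Delta$.

Simple eigenvalues are holomorphic functions of $F$. If $\Delta$ contains a non-resonant point, it therefore contains a good point, by Lemma~\ref{trees} and Lemma~\ref{suffice}(3). Otherwise $\Delta$ is a hyperplane
\[
\sum_{i\in T}\delta_ih_i=0,\qquad T\ne\emptyset,\quad\delta_i=\pm1 .
\]
Take $h$ generic in this hyperplane. At $K=0$ the only coincidences are $E(s)=E(s^T)$ with $s|_T=\pm\delta$. The sum and the squared difference of each such pair are holomorphic functions of $F$. In particular, so is $\hat E(S)$ when $|S\cap T|$ is even. By continuity, the lowest-order parts of all these functions may be computed from Lemma~\ref{trees}.

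\emph{Case 1}: $|T|\ge3$. If $p,q\in T\setminus S$ are distinct, the function $s_S(1-\delta_p\delta_qs_ps_q)$ vanishes at all the paired labels. Hence
\[
\hat E(S)-\delta_p\delta_q\hat E(S\cup\{p,q\})
\]
is a holomorphic function of $F$, with lowest-order part $e_S$. If $|T|\ge5$, we have obtained every $e_S$ with $|S|\le4$. If $|T|\le4$, we have obtained those with $|S\cap T|\le2$. Lemma~\ref{suffice} gives a good point, with $R$ disjoint from $T$ in the latter case.

\emph{Case 2}: $|T|=2$. Let $T=\{1,2\}$. By the invariance of $D_0$, we may assume that $\Delta$ is $h_1=h_2$. Besides the $e_S$ with $|S\cap T|$ even, we have at our disposal $e_{1S}+e_{2S}$ for $S$ disjoint from $T$, because $s_1+s_2$ vanishes at the paired labels. Here $1S$ abbreviates $\{1\}\cup S$. We also have the coefficients of $\mu^2$, where
\[
\mu(s')=\tfrac12\bigl(E(1,-1,s')-E(-1,1,s')\bigr).
\]
The coefficient $\hat\mu(S)$ has order $|S|$ in $K$. So the lowest-order parts of the coefficients of $\mu^2$ are the coefficients of $w^2$, where
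\[
w=\sum_{S\cap T=\emptyset}(e_{1S}-e_{2S})s_S\in\cZ .
\]
Take $b=b^*$ and $J_{1j}\ne J_{2j}$ for all $j\ge3$. Then $w$ has no constant term, and its linear part has $n-2$ non-zero coefficients. A tangent vector annihilated by all our functions satisfies $w\dot w=0$. By (L), $\dot w$ has no terms of degree at most three. Hence $\dot e_S=0$ whenever $|S|\le4$, and the point is good.

\emph{Case 3}: $T=\{1\}$. Enlarge $\cS_\bbC$ by allowing an arbitrary $\bh_1\in\bbC^3$; the new space has dimension $d+n+2$. We have the $e_S$ with $1\notin S$. As in Case~2, we also have the coefficients of $w^2$, where now $w=\sum_{1\notin S}e_{1S}s_S$. Remove the vertex $1$ from the trees in~\eqref{eq:trees}. This shows that $w$ is the Taylor expansion in $\cZ$ of $|\bh_1+\bg|$, where
\[
\bg=\sum_{S\not\ni1}\bg_Ss_S,\qquad\bg_S=\sum_{j\in S}K_{1j}\nabla_je_S .
\]
Thus $w^2=(\bh_1+\bg)\cdot(\bh_1+\bg)$. Write $K_{1j}=[L_j\ \ v_j]$, with last column $v_j$. Then
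\[
\bg_j=v_j,\qquad\bg_{jk}=L_jb_{jk}/h_j+L_kb_{kj}/h_k .
\]
Take $\bh_1=0$, take $b=b^*$ on the other $n-1$ qubits, and let each standard basis vector of $\bbC^3$ occur at least $100$ times among the $v_j$.

Consider a tangent vector annihilated by all our functions. By Lemma~\ref{suffice}(1), after subtracting $z$-rotations it affects only $\bh_1$ and the $K_{1j}$. It satisfies $\bg\cdot(\dot\bh_1+\dot\bg)=0$. The terms of degree one give $\dot\bh_1=0$. By (R), the terms of degree two allow us to subtract a rotation of the first qubit so that all $\dot v_j=0$. For $k\in O_j^x\cup O_j^y$ and $l\notin B_j\cup B_k$, the coefficient of $s_js_ks_l$ now gives $v_l\cdot\dot L_jb^*_{jk}=0$. Hence $\dot L_j=0$. The kernel has dimension at most $(n-1)+3$, so the point is good.
\end{proof}

\section{Ising Hamiltonians and Their Perturbations}\label{sec:ising}

In this section we construct an open set of spectrally determined Hamiltonians. All coefficients are now real.

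Ising Hamiltonians have a well-known hidden symmetry. Introduce a ghost spin $s_0$, put $J_{0j}=h_j$, and identify the cube with $\{\pm1\}^{n+1}$ modulo a global sign. Then
\[
X(s)=\sum_{0\le i<j\le n}J_{ij}s_is_j .
\]
Each permutation $\pi$ of $\{0,\dots,n\}$ acts on functions on the cube, and it takes $X\in W$ to an isospectral $\pi X\in W$. If $\pi(0)\ne0$, these two Hamiltonians are in general not equivalent.

\begin{proposition}\label{ising}
There is a non-empty open subset of $W$ such that, for each $X$ in it, every element of $V$ isospectral with $X$ is equivalent to some $\pi X$.
\end{proposition}

\begin{proof}
Let $H_0\in W$ have all $h_i$ and $J_{ij}$ equal to $1$. Label basis vectors by the sets $S=\{i:s_i=-1\}\subset\{0,\dots,n\}$, modulo complements. The eigenspaces of $H_0$ are the spaces $\cH_m$, $0\le m\le(n+1)/2$, spanned by the labels with $|S|=m$. The eigenvalues are
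\[
\kappa_m=\tfrac12\bigl((n+1-2m)^2-n-1\bigr).
\]

\emph{Claim 1}. $H_0$ is spectrally determined.

For a state, let $p_1$ and $p_2$ be the sums of the squared expectations of the one-qubit and the two-qubit Pauli operators. Then $p_1\le n$, with equality only for pure product states. We recall the proof that $p_2\le\binom n2$ (see~\cite{WG}). In a pure state of three qubits, the reduced density matrices satisfy $\tr\rho_{12}^2=\tr\rho_3^2$ and two similar identities, whose sum gives $p_2=3$. By convexity, $p_2\le3$ for mixed states of three qubits. Now average over all triples.

Let $H'$ be isospectral with $H_0$. The sum of the squares of its coefficients is $\kappa_0=n+\binom n2$, and this is also its largest eigenvalue. For a top eigenvector, the Cauchy--Schwarz inequality gives $\kappa_0^2\le\kappa_0(p_1+p_2)\le\kappa_0^2$. So the eigenvector is a product vector, and the coefficients of $H'$ are its Pauli expectations. This proves Claim~1.

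Let $V_0$ consist of the elements of $V$ that commute with $\sum\sigma_i^z$. Such an element is an Ising Hamiltonian plus hopping terms. These exchange opposite spins at $i$ and $j$, where $1\le i<j\le n$, with amplitude $c_{ij}$ or $\bar c_{ij}$. Elements of $V_0$ preserve each $\cH_m$.

\emph{Claim 2}. If $H\in V_0$ is near $H_0$, every $H'$ isospectral with $H$ is equivalent to an element of $V_0$ near $H_0$.

By Claim~1 and the properness of $F$, we may assume that $H'$ is near $H_0$. Since $\kappa_0\ne\kappa_1$, the implicit function theorem provides small rotations of the qubits after which the entries of $H'$ between the labels $\emptyset$ and $\{i\}$ vanish for $1\le i\le n$. Write $H'=H''+U$, with $H''\in V_0$ and $U$ orthogonal to $V_0$. The matrix $U$ flips one spin $i$, with an amplitude $\alpha_i$ that is an affine function of the other spins, or it flips two equal spins $i,j$, with a constant amplitude $\beta_{ij}$. Our normalisation is $\alpha_i(1,\dots,1)=0$.

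Let $\Lambda_m$ be the sum of the eigenvalues near $\kappa_m$, and put
\[
\Psi=\Lambda_0-\frac1N\sum_m\kappa_m\Lambda_m .
\]
This analytic function depends only on the spectrum. At $H''\in V_0$ both of its terms equal $\tr(H_0H'')/N$. So $\Psi$ vanishes on $V_0$, as do its first derivatives in the directions $U$. At $H_0$, its term of second order in $U$ is
\[
\sum_{i<j}\frac{|\beta_{ij}|^2}{4(n-1)}-\frac1N\sum_{\{s,t\}:\,H_0(s)\ne H_0(t)}|U_{st}|^2 .
\]
A flip of either kind preserves the value of $H_0$ only if the remaining spins, including $s_0$, have sum zero. Hence $\beta_{ij}$ contributes at least $|\beta_{ij}|^2/8$ to the subtracted term. The contribution of $\alpha_i$ is positive unless $\alpha_i$ vanishes at $(1,\dots,1)$ and at its neighbours, that is, unless $\alpha_i=0$. So this quadratic form is negative definite, and $\Psi(H''+U)\le-\mathrm{const}\,\|U\|^2$ near $H_0$. Since $\Psi(H')=\Psi(H)=0$, we get $U=0$. This proves Claim~2.

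For an element of $V_0$, write
\[
J_{ij}=\bar J-\tfrac12(x_i+x_j)+J^\circ_{ij}\qquad(0\le i,j\le n,\ i\ne j),
\]
where $\sum_ix_i=0$ and $\sum_{j\ne i}J^\circ_{ij}=0$ for each $i$. The traceless parts of its restrictions to $\cH_1$ and $\cH_2$ have diagonal entries
\begin{equation}\label{eq:bands}
(n-1)x_i\qquad\text{and}\qquad(n-3)(x_i+x_j)+4J^\circ_{ij}.
\end{equation}
The amplitude $c_{ij}$ joins one pair of labels in $\cH_1$ and $n-1$ pairs in $\cH_2$. The squared Hilbert--Schmidt norms $w_1,w_2$ of these traceless parts therefore satisfy
\[
w_1=(n-1)^2|x|^2+2|c|^2,\qquad
\frac{w_2}{n-1}=(n-3)^2|x|^2+2|c|^2+\frac{16|J^\circ|^2}{n-1}.
\]
Thus $(n-1)w_2\ge(n-3)^2w_1$, with equality exactly when $c=0$ and $J^\circ=0$.

Let $H_1\in W$ have $\bar J=1$, $J^\circ=0$, and a small $x$ whose sums $x_i+x_j$, $i<j$, are distinct. An isospectral element of $V_0$ near $H_0$ has the same spectrum on each $\cH_m$. It therefore has $c=0$ and $J^\circ=0$, and its spectra on $\cH_0$ and $\cH_1$ show that it is some $\pi H_1$.

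Now let $X\in W$ be near $H_1$, and let $H'$ be isospectral with $X$. By Claim~2 and compactness, we may assume that $H'\in V_0$ is near some $\pi H_1$. Let $x'$ be the vector $x$ of $\pi H_1$. Near $\pi H_1$ the eigenvalues $E(S)$, $|S|\le2$, are simple, and we can define
\[
\Psi_1=\frac1{n-1}\sum_ix_i'E(\{i\})-\frac1{(n-1)(n-3)}\sum_{i<j}(x_i'+x_j')E(\{i,j\}).
\]
By~\eqref{eq:bands}, $\Psi_1$ vanishes on $W$, and it has no terms linear in $c$. At $\pi H_1$ its term of second order in $c$ is $\bigl((n-1)^{-2}-(n-3)^{-2}\bigr)|c|^2$, which is definite. Since $\Psi_1(H')=\Psi_1(\pi X)=0$, we obtain $H'\in W$. The values of $H'$ and $\pi X$ agree for $|S|\le2$, so $H'=\pi X$.
\end{proof}

We next perturb an Ising Hamiltonian $X$ with simple spectrum. We take $s_0=1$, and indices again run from $1$ to $n$. The eigenvalues of $X+Y$, where $Y=(b,C)$, form a function
\[
E=X+E_X^{(2)}(Y)+E_X^{(3)}(Y)+O(\|Y\|^4)
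\]
on the cube. Put $u_i=h_i+\sum_{j\ne i}J_{ij}s_j$ and $b_i=\sum_{j\ne i}b_{ij}s_j$. When a pair $i,j$ is under discussion, a superscript $\circ$ on these functions means that the terms in $s_i$ and $s_j$ are omitted. The formula $E^{(2)}(s)=\sum_t|Y_{st}|^2/(X(s)-X(t))$ gives
\begin{equation}\label{eq:E2}
E_X^{(2)}(Y)=\sum_i\frac{s_i|b_i|^2}{2u_i}+\sum_{i<j}\sum_\pm\gamma_{ij}^\pm f_{ij}^\pm,
\end{equation}
where
\[
\gamma_{ij}^\pm=\tr(C_{ij}^TC_{ij})\mp2\det C_{ij},\qquad
f_{ij}^\pm=\frac{s_i\pm s_j}{4(u_i^\circ\pm u_j^\circ)} .
\]

The third-order term is a sum over closed walks of three steps. These flip either $\{i\},\{j\},\{i,j\}$ or $\{i,j\},\{j,k\},\{k,i\}$, in some order. Accordingly,
\[
E_X^{(3)}(Y)=\Theta_X(b,C)+\Xi_X(C),\qquad\Theta_X=\sum_{i<j}\Theta_{ij},
\]
where $\Xi_X$ is cubic. The function $\Theta_{ij}$ is linear in $C_{ij}$ and affine in each of $b_i^\circ$ and $b_j^\circ$. The coefficients of its bilinear part are rational in $s_i,s_j,u_i^\circ,u_j^\circ,J_{ij}$. When $J_{ij}=0$, this bilinear part is
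\begin{equation}\label{eq:Theta}
\frac{s_is_j}{u_iu_j}\,(b_i^\circ)^TC_{ij}b_j^\circ .
\end{equation}
Indeed, it is the first-order effect of $C_{ij}$ on two independent qubits, whose transverse expectations are $s_ib_i^\circ/u_i$ and $s_jb_j^\circ/u_j$ to first order.

Let $\cP$ be the space of functions of degree at most two; it is invariant under every $\pi$. Let $\cQ_X$ be the span of $\cP$, the functions $f_{ij}^\pm$, and the functions $s_iq_i/u_i$ with $q_i\in\cP$ independent of $s_i$. For a set $\Gamma$ of qubits, let $(b^\Gamma,C^\Gamma)$ be obtained from $(b,C)$ by reversing the $y$-axes of the qubits in $\Gamma$.

\begin{lemma}\label{independence}
For generic $X$, and generic $Y=(b,C)$, the following hold.
\begin{enumerate}
\item If $\sum s_iq_i/u_i+\sum t_{ij}^\pm f_{ij}^\pm\in\cP$, with $q_i$ as above and $t_{ij}^\pm\in\bbR$, then all $t_{ij}^\pm=0$ and each $q_i/u_i$ has degree at most one.
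\item The linear map $\Theta_X(b,\cdot)$ is injective modulo $\cQ_X$.
\item If $\Gamma$ is non-empty and proper, no $C'$ satisfies both $\Theta_X(b^\Gamma,C')-\Theta_X(b,C)\in\cQ_X$ and $\det C'_{ij}=\det C_{ij}$ for all $i<j$.
\item If $\pi(0)\ne0$, then $\pi E_X^{(2)}(Y)\notin\cQ_{\pi X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the graph of Section~\ref{sec:critical} on the $n$ qubits. Let $X^*$ have $h_i=2^i$, $J_{ij}=\eps$ for $j\in A_i$, and $J_{ij}=0$ otherwise, where $\eps>0$ is small. We first work at $X^*$, with $b=b^{*\Gamma}$.

Say that $s_iq_i/u_i$ is \emph{attached} to $i$, and that $f_{ij}^\pm$ and $\Theta_{ij}$ are attached to both $i$ and $j$. Suppose that a function lies in $\cP$, or is one of these functions and is not attached to $i$. By~\eqref{eq:sparse}, its coefficient at $S$ then vanishes whenever $|S\cap A_i|\ge5$.

For each pair $i<j$, let $S_{ij}$ consist of five elements of $A_i\setminus B_j$ and five elements of $A_j\setminus B_i$. Only $f_{ij}^\pm$ and $\Theta_{ij}$ can have non-zero coefficients at sets containing $S_{ij}$. If $\varphi$ is analytic near $(h_i,h_j)$, the coefficient of $\varphi(u_i^\circ,u_j^\circ)$ at $S_{ij}$ is
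\begin{equation}\label{eq:mixed}
\eps^{10}\,\partial_1^5\partial_2^5\varphi(h_i,h_j)+O(\eps^{11}).
\end{equation}

(1) By~\eqref{eq:mixed}, the coefficients of $f_{ij}^\pm$ at $S_{ij}\cup\{i\}$ and $S_{ij}\cup\{j\}$ form a non-zero multiple of $(1,\pm1)$. Hence $t_{ij}^\pm=0$. It follows that each monomial of $q_i/u_i$ contains at most four variables from $A_i$. It contains at most two others, so the degree $k$ of $q_i/u_i$ is at most six. Since $|A_i|=14$, (L) shows that $q_i$ has degree $k+1$, unless it is zero. Thus $k\le1$, and (1) holds at $X^*$.

The relations with $q_i/u_i$ of degree at most one exist for every $X$, and they form a space of constant dimension. By semicontinuity, (1) holds for generic $X$. Moreover, $\dim\cQ_X$ is maximal at $X^*$. So the orthogonal projection $\Pi_X$ onto $\cQ_X^\perp$ is a rational function of $X$ that is regular at $X^*$.

(2) and (3). For $\alpha,\beta\in\{x,y\}$, choose $k\in O_i^\alpha\setminus B_j$ and $l\in O_j^\beta\setminus B_i$. Define a linear map $\mathcal R$ from functions to families of $2\times2$ matrices by letting the $(\alpha,\beta)$-entry of $(\mathcal Rf)_{ij}$ be $\hat f(S_{ij}\cup\{i,j,k,l\})$. Since $f_{ij}^\pm$ does not involve $s_k$, the map $\mathcal R$ annihilates $\cQ_{X^*}$. In $\Theta_{ij}$, the variable $s_k$ occurs only in $b_i^\circ$, and $s_l$ occurs only in $b_j^\circ$. So~\eqref{eq:Theta} and~\eqref{eq:mixed} give
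\[
\bigl(\mathcal R\,\Theta_{X^*}(b^{*\Gamma},C)\bigr)_{ij}
=\omega_{ij}\bigl(C_{ij}^\Gamma+O(\eps\|C_{ij}\|)\bigr),
\]
where $\omega_{ij}\ne0$ does not depend on $\Gamma$, and the error is absent when $J_{ij}=0$. Thus $\mathcal R\Pi_X\Theta_X(b^\Gamma,\cdot)$ is invertible at $(X^*,b^*)$, and hence generically. This proves (2).

The only candidate for $C'$ in (3) is
\[
C'=\bigl(\mathcal R\Pi_X\Theta_X(b^\Gamma,\cdot)\bigr)^{-1}\mathcal R\Pi_X\Theta_X(b,C),
\]
a rational function of $(X,b,C)$. Choose $i\in\Gamma$ and $j\notin\Gamma$ with $j\notin A_i$. At $(X^*,b^*)$ we have $C'_{ij}=C_{ij}^\Gamma$, so $\det C'_{ij}=-\det C_{ij}$. Hence the rational function $\det C'_{ij}-\det C_{ij}$ is not zero, which proves (3).

(4) It suffices to find one $Y$ for which the assertion holds when $\pi X=X^*$. Let $k=\pi^{-1}(0)$, let $l\ne k$ be a qubit, and put $j=\pi(l)$. Take $C_{kl}=\diag(1,-1)$ and all other coefficients of $Y$ equal to zero. On the face $s_0=s_j=1$, the function $\pi E_X^{(2)}(Y)$ is a non-zero multiple of $1/L$, where
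\[
L=\sum_{i\ne0,j}(h_i+J_{ij})s_i
\]
is formed with the coefficients of $X^*$. By (L), the degree of $1/L$ exceeds $30$. Every element of $\cQ_{X^*}$ has degree at most $30$.
\end{proof}

We can now prove the main statement of this section.

\begin{theorem}\label{open}
Some non-empty open subset of $V$ consists of spectrally determined Hamiltonians.
\end{theorem}

\begin{proof}
Fix $X_0$ in the open set of Proposition~\ref{ising}, with simple spectrum and non-zero coefficients, such that every $\pi X_0$ is generic in the sense of Lemma~\ref{independence}. Let $\Pi$ be the orthogonal projection onto $\cP^\perp$, and put
\[
\Phi(Y)=\bigl(\Pi E_{X_0}^{(2)}(Y),\ \Pi_{X_0}E_{X_0}^{(3)}(Y)\bigr).
\]

Suppose that $\Pi E^{(2)}(Y')=\Pi E^{(2)}(Y)$, at $X_0$ or at any $\pi X_0$. By~\eqref{eq:E2} and Lemma~\ref{independence}(1), the numbers $\gamma_{ij}^\pm$ are the same for $Y$ and $Y'$, and $|b_i'|^2-|b_i|^2$ is $u_i$ times an affine function. This difference is even in $s$, so it equals $t\bigl((u_i-h_i)^2-h_i^2\bigr)$ for some real $t$. For fixed $i$, let $g$ and $g'$ be the Gram matrices of $(b_{ij})_j$ and $(b'_{ij})_j$, and let $\xi=(J_{ij})_j$. We have shown that
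\begin{equation}\label{eq:gram}
g'=g+t\,\xi\xi^T+\diag(\delta_j),\qquad\sum_j\delta_j=-th_i^2 .
\end{equation}

\emph{Claim 1}. If $\Pi E_{\pi X_0}^{(2)}(Y')=0$, then $Y'=0$.

Take $Y=0$ above. Then $C'=0$. Since $\rk g'\le2$, at most three $\delta_j$ are non-zero. A diagonal entry with $\delta_k=0$ shows that $t\ge0$. If $t>0$, the principal minors on $\{j,k\}$ give $\delta_j\ge0$ for all $j$, contrary to~\eqref{eq:gram}. So $t=0$ and $\tr g'=0$, whence $b'=0$.

\emph{Claim 2}. There is a $Y_0$, satisfying Lemma~\ref{independence}(4) at $X_0$, such that $\Phi^{-1}(\Phi(Y_0))=G_zY_0$ and the kernel of $\Phi'(Y_0)$ is the tangent space to this orbit.

Take $Y_0=(b,\eta C)$, with $(b,C)$ generic and $\eta>0$ small. Condition (4) excludes only finitely many $\eta$. Suppose that $\Phi(b',\eta C')=\Phi(Y_0)$. By~\eqref{eq:gram}, a $3\times3$ minor of $g'$ with disjoint row and column sets is $t$ times a product of two determinants with rows $(b_{ij},J_{ij})$. These determinants are non-zero, so $t=0$. The $3\times3$ minors containing exactly one diagonal entry then give $g'=g$.

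Hence, after applying an element of $G_z$, we have $b'=b^\Gamma$ for a proper subset $\Gamma$. The equality of the $\gamma_{ij}^\pm$ says that $C'_{ij}$ and $C_{ij}$ have the same Hilbert--Schmidt norm and the same determinant. The second component of $\Phi$ gives
\[
\Theta_{X_0}(b^\Gamma,C')-\Theta_{X_0}(b,C)\equiv\eta^2\bigl(\Xi_{X_0}(C)-\Xi_{X_0}(C')\bigr)\pmod{\cQ_{X_0}} .
\]
Here $C'$ lies in a compact set independent of $\eta$. For small $\eta$, Lemma~\ref{independence}(3) therefore forces $\Gamma=\emptyset$. The right side is $O(\eta^2\|C'-C\|)$, so Lemma~\ref{independence}(2) gives $C'=C$.

For a vector in the kernel of $\Phi'(Y_0)$, Lemma~\ref{independence}(1) shows in the same way that $\dot g$ agrees with some $t\,\xi\xi^T$ off the diagonal. Differentiating the same minors gives $t=0$ and then $\dot g=0$. After subtracting a $z$-rotation we have $\dot b=0$. Then $\Theta_{X_0}(b,\dot C)=O(\eta^2\|\dot C\|)$ modulo $\cQ_{X_0}$, so $\dot C=0$. This proves Claim~2.

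Let $\tilde X=X+O(\|Y\|^2)$ be the orthogonal projection of the eigenvalue function $E$ onto $W$. Then $(\tilde X,Y)$ are analytic coordinates on $\cS$ near each $\pi X_0$, and
\[
\Pi E(\tilde X,Y)=\Pi E_{\tilde X}^{(2)}(Y)+\Pi E_{\tilde X}^{(3)}(Y)+O(\|Y\|^4).
\]
As $(\tilde X,\eps)\to(X_0,0)$, the $G_z$-invariant maps
\[
\Phi_{\tilde X,\eps}(Y)=\bigl(\eps^{-2}\,\Pi E(\tilde X,\eps Y),\ \eps^{-3}\,\Pi_{\tilde X}E(\tilde X,\eps Y)\bigr)
\]
converge to $\Phi$ in $C^1$ on bounded sets.

We assert that the Hamiltonian $H$ with coordinates $(\tilde X,\eps Y)$ is spectrally determined whenever $\eps>0$ and $(\tilde X,\eps,Y)$ is close to $(X_0,0,Y_0)$. Otherwise there is a sequence of such parameters converging to $(X_0,0,Y_0)$, with inequivalent isospectral partners $H'$. By properness and Proposition~\ref{ising}, we may pass to a subsequence and assume that $H'\in\cS$ and $H'\to\pi X_0$. The eigenvalue function of $H'$ is then $\pi E$, so $H'$ has coordinates $(\pi\tilde X,\eps Y')$ for some $Y'$. By Claim~1, the sequence $Y'$ is bounded, and we may assume that it converges to some $Y_0'$. Then
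\[
\pi E_{X_0}^{(2)}(Y_0)-E_{\pi X_0}^{(2)}(Y_0')\in\cP,
\]
so $\pi(0)=0$ by Lemma~\ref{independence}(4). After permuting the qubits of $H'$, we may assume that $\pi$ is the identity.

Now $\Phi_{\tilde X,\eps}(Y')=\Phi_{\tilde X,\eps}(Y)$, so $Y_0'\in G_zY_0$ by Claim~2. Applying elements of $G_z$, we may assume that $Y$ and $Y'$ both tend to $Y_0$ within the affine normal space to this orbit. By Claim~2 and the $C^1$ convergence, the maps $\Phi_{\tilde X,\eps}$ are eventually injective on a fixed neighbourhood of $Y_0$ in that space. Thus $Y'=Y$, a contradiction.

Fixing a small $\eps$, we obtain an open subset of $\cS$ on which all $h_i\ne0$. Its $G$-orbit is the required open subset of $V$.
\end{proof}

\section{The Structure}

We now pass from one open set to the whole space. The constancy of the number of isospectral partners is also central in~\cite{CPR}, where it is proved over $\bbC$. Over $\bbR$ it is a consequence of Theorem~\ref{critical}.

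\begin{theorem}\label{structure}
Let $n\ge10^4$. For generic $H\in V$, every $H'\in V$ isospectral with $H$ has the form
\[
H'=UHU^*\qquad\text{or}\qquad H'=UH^TU^*,
\]
where $U$ is a tensor product of $2\times2$ unitaries composed with a permutation of the tensor factors.
\end{theorem}

\begin{proof}
We first show that $\dim F(\Sigma)\le d-2$. On the part of $\Sigma$ where stabilisers are finite, the fibres of $F$ have dimension at least $3n$, and Theorem~\ref{critical} gives the bound. An element with infinite stabiliser is equivalent to one that commutes with some $\sum w_i\sigma_i^z$ with $w_1\ne0$. There are finitely many such commutants in $V$, and in each of them every $K_{1j}$ is confined to a space of dimension at most three. So their dimension is at most $\dim V-6(n-1)\le d-2$.

It follows that the closed semialgebraic set $F^{-1}(F(\Sigma))$ has codimension at least two. Its complement $V'$ is therefore connected. This complement is a union of fibres of $F$, and $F$ has constant rank $d$ on it.

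Fix $H\in V'$. The fibre through $H$ is a compact manifold of dimension $3n$, with components $L_1,\dots,L_m$, where $H\in L_1$. By the constant rank theorem, $F$ maps a neighbourhood of each point of $L_k$ onto a $d$-dimensional analytic submanifold, and the germ of this submanifold at $F(H)$ is constant along $L_k$. By properness and Ehresmann's theorem, all nearby fibres lie in disjoint neighbourhoods of the $L_k$, on which $F$ is a fibration with connected fibres over analytic discs $D_k$.

Let $\nu(H)$ be the number of $k$ for which $D_k$ and $D_1$ have the same germ at $F(H)$. By analyticity, each of the other discs meets $D_1$, near $F(H)$, in a proper analytic subset. Hence $\nu$ is locally constant, and for almost every $H$ it equals the number of all components of the fibre. Since $V'$ is connected, this number takes one value $\nu$ almost everywhere.

By the principal orbit theorem, almost all $G$-orbits have dimension $3n$ and one and the same number $\nu_0$ of components. Each of these components is a component of a fibre. Theorem~\ref{open} shows that $\nu=\nu_0$. So almost every $H$ is spectrally determined. The exceptional set is semialgebraic and has measure zero, and therefore lies in a proper algebraic subset.
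\end{proof}

\begin{corollary}\label{low}
Let $n\ge10^4$. For generic $H\in V$, every $H'\in V$ having at least $27\binom n2$ distinct eigenvalues in common with $H$ is equivalent to $H$. In particular, $H$ is determined up to equivalence by its lowest $27\binom n2$ eigenvalues.
\end{corollary}

\begin{proof}
By Theorems~\ref{preservation} and~\ref{structure}, the conclusion holds for almost every $H$. The exceptional set is again semialgebraic.
\end{proof}

The number of eigenvalues in Corollary~\ref{low} is optimal up to a factor of three. Indeed, prescribing fewer than $d$ eigenvalues of a generic $H$ leaves a set of dimension greater than $3n$, which cannot be a single orbit. The word ``generic'' cannot be omitted from Theorem~\ref{structure}, as the Ising Hamiltonians $X$ and $\pi X$ show.

\end{document}
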